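\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\He}{\mathcal H}
\newcommand{\bG}{\mathbf G}
\newcommand{\bV}{\mathbf V}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bU}{\mathbf U}
\newcommand{\bK}{\mathbf K}
\newcommand{\bI}{\mathbf I}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}

\title{A direct proof of Hecke matching for exceptional dual pairs}
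\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Savin and Woodbury proved that the spherical Hecke algebras of a split dual
pair with one member of type $G_2$ match on the minimal representation of the
ambient $p$-adic group. We give a proof with no induction on the rank. A
spherical vector cannot decay faster than a tempered spherical function, so the
boundary of the Jacquet module for the smaller member of the pair may be
discarded. What remains is the commutativity of the spherical Hecke algebra of
$\GL_1$ or $\GL_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field, $\cO$ its ring of integers, and $\varpi$ a
uniformizer, so that $|\varpi|^{-1}=q$ is the size of the residue field. Let
$\bG$ be a split adjoint group over $F$ from Table~\ref{t:pairs}. Its minimal
representation $(\Pi,\bV)$ is the irreducible spherical representation whose
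Satake parameter comes from the subregular unipotent orbit. We restrict $\bV$
to the dual pair $G\times G'$ of the table. Write $K,K'$ for hyperspecial
maximal compact subgroups of $G,G'$, and $\He,\He'$ for their Hecke algebras.

\begin{table}[h]
$$
\begin{array}{l||c|c|c|c|c}
\bG & D_4 & D_5 & E_6 & E_7 & E_8 \\ \hline
G' & S_3 & \PGL_2 & \PGL_3 & G_2 & G_2 \\ \hline
G & G_2 & G_2 & G_2 & \PGSp_6 & F_4 \\ \hline
C^\circ & \SO_3 & \SL_2 & 1 & 1 & \SO_3
\end{array}
$$
\caption{The five dual pairs}\label{t:pairs}
\end{table}

For $\bG\neq D_4$, an embedding $r:\wh G'\to\wh G$ of the complex dual groups
is read off from the chain
\begin{equation}\label{e:chain}
\SL_2\subset \SL_3\subset G_2\subset \Spin_7\subset F_4 .
\end{equation}
Here $\SL_2$ and $\SL_3$ are generated by long root subgroups of each later
group, and $\Spin_7$ is the derived group of a Levi subgroup of $F_4$. For
$\bG=D_4$, the group $G'=S_3$ acts by diagram automorphisms, and $r$ embeds
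$\wh G'=S_3$ in $G_2$ with centralizer $\SO_3\subset\SL_3$. In every case let
$C$ be the centralizer of $r(\wh G')$, and let $s\in C$ be the image of
$\mathrm{diag}(q^{1/2},q^{-1/2})$ under a principal homomorphism
$\SL_2\to C^\circ$.

We regard the Satake transform of a Hecke operator $T$ as a virtual character
$\wh T$ of the dual group, and define $\tilde r:\He\to\He'$ by
\begin{equation}\label{e:rtilde}
\wh{\tilde r(T)}(t)=\wh T\big(r(t)s\big),\qquad t\in\wh G'.
\end{equation}
For $D_4$ one takes $K'=S_3$, so that $\He'=\C$ and $\tilde r(T)=\wh T(s)$.

\begin{theorem}[Savin--Woodbury \cite{SW}]\label{main}
For each pair in Table~\ref{t:pairs} and each $T\in\He$, the operators $\Pi(T)$
and $\Pi(\tilde r(T))$ coincide on $\bV^{K\times K'}$.
\end{theorem}

For classical dual pairs the corresponding statement is in \cite{MVW}. As
recounted in \cite{SW}, the first exceptional instance is due to Rallis and
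Soudry. The only earlier proof of Theorem~\ref{main} that we know is the one in
\cite{SW}. It climbs from $D_4$ to $E_8$, quoting \cite{HMS} for the first case.
Each later step uses a filtration of a Jacquet module. Three of these
filtrations come from Magaard and Savin \cite{MS}, the fourth is computed for
the purpose, and matching has to be checked on eleven subquotients.

We treat $D_5$, $E_6$, $E_7$ and $E_8$ at once, using a parabolic subgroup of
the smaller group $G'$. The main point is Lemma~\ref{l:decay}. It embeds
$\bV^{K'}$ in the compactly supported functions on a cone with a dense orbit,
and there a single comparison of Satake transforms proves the theorem. For
$D_4$ we show directly that $\bV^K$ is a line. We quote two standard properties
of $\bV$, stated in Section~\ref{s:min}. Neither concerns dual pairs, and
nothing proved in \cite{SW} or \cite{HMS} is used.

The closest precedent is \cite{MS}. Our parabolic subgroups and cones occur
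there, and central eigenvalues are used there to separate \emph{tempered}
spherical representations from the boundary of the Jacquet module. The
observation added here is that the boundary can be discarded for \emph{all}
$K'$-fixed vectors. For real groups, Loke and Savin \cite{LS,LS2} also exploit
the decay of $\bV$ along the smaller member, through integrals of matrix
coefficients.

\section{The Satake transform}

\subsection{Conventions}

Hyperspecial subgroups of a split adjoint group are conjugate, so we always use
the $\cO$-points of a Chevalley model, with volume $1$. Let $H$ be a split
reductive group, with such a subgroup $K_H$, a Borel subgroup $B$, and a split
maximal torus $A\subset B$. Parabolic induction $i$ and Jacquet functors $r_U$
are normalized.

A character $\mu\in X^*(A)$ is a cocharacter of the dual torus $\wh A$, and we
identify $\mu(q^z)\in\wh A$ with the unramified character $|\mu|^z$ of $A$. A
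Hecke operator $T$ acts on the spherical vector of $i_B^H(\chi)$ by
$\wh T(\chi)$; see \cite{Gr}. The operator $T^\vee(h)=T(h^{-1})$ has transform
$\chi\mapsto\wh T(\chi^{-1})$.

Let $Q=LU$ be a standard parabolic subgroup, with modular character $\delta_Q$.
The relative Satake transform
$$ \cS_L(T)(l)=\delta_Q^{1/2}(l)\int_U T(lu)\,du $$
corresponds to restricting $\wh T$ to $\wh L$. Let $E$ be a smooth $H$-module,
and write $\bar v$ for the image of $v\in E$ in $r_U(E)$. If $v$ is fixed by
$K_H$, the Iwasawa decomposition gives $Tv=\int_L\int_U T(lu)\,lu\,v\,du\,dl$.
Hence
\begin{equation}\label{e:jacquet}
\overline{Tv}=\cS_L(T)\,\bar v .
\end{equation}
If $E$ is induced from $Q$, evaluation at $1$ factors through $r_U(E)$, so
\begin{equation}\label{e:induced}
(Tv)(1)=\cS_L(T)\,\big(v(1)\big).
\end{equation}

\subsection{Two lemmas}

Assume that $H$ is semisimple. The first lemma is well known.

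\begin{lemma}\label{l:embed}
An irreducible spherical representation $\pi$ of $H$ embeds in $i_B^H(\chi)$ for
some unramified $\chi$ with $|\chi(\alpha^\vee(\varpi))|\geq 1$ for all simple
roots $\alpha$.
\end{lemma}

\begin{proof}
The set of unramified $\chi$ with $\pi\subset i_B^H(\chi)$ is finite and
nonempty \cite[\S2]{Ca}. Choose one for which $|\chi((2\rho^\vee)(\varpi))|$ is
largest, where $2\rho^\vee$ is the sum of the positive coroots. Suppose that
$z=\chi(\alpha^\vee(\varpi))$ has $|z|<1$ for a simple root $\alpha$. Then the
intertwining integral $i_B^H(\chi)\to i_B^H(s_\alpha\chi)$ converges, and it
multiplies the normalized spherical vector by $(1-q^{-1}z)/(1-z)\neq0$
\cite[Theorem 3.1]{Ca}. So $\pi$ embeds in $i_B^H(s_\alpha\chi)$. This
multiplies the quantity we maximized by $|z|^{-2}>1$, a contradiction.
\end{proof}

\begin{lemma}\label{l:decay}
Let $Q=LU$ be the parabolic subgroup defined by a dominant cocharacter
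$\lambda$, and put $a=\lambda(\varpi)$. Let $\xi$ be a nonzero polynomial whose
roots all have absolute value less than $1$. For every smooth $H$-module $E$,
the map
$$ E^{K_H}\to r_U(E),\qquad v\mapsto \xi(a)\bar v $$
is injective.
\end{lemma}

\begin{proof}
Suppose that $v\neq0$ is in the kernel. We may assume that $v$ generates $E$.
Since $H=QK_H$, the $L$-translates of $\bar v$ span $r_U(E)$. Since $a$ is
central in $L$, it follows that $\xi(a)$ kills all of $r_U(E)$.

The cyclic module $E$ has an irreducible quotient, which is spherical. Embed it
in $i_B^H(\chi)$ as in Lemma~\ref{l:embed}. Evaluation at $1$ is then a nonzero
functional on $r_U(E)$. It transforms under $a$ by $\chi(a)$, because
$\delta_B(a)=\delta_Q(a)$. Thus $\xi(\chi(a))=0$. But $\lambda$ is a nonnegative
rational combination of simple coroots, so $|\chi(a)|\geq1$, a contradiction.
\end{proof}

For $\xi=1$ this is the familiar injectivity statement of Borel \cite{Bo}.

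\section{The groups}

Assume that $\bG\neq D_4$, and let $m\in\{1,2\}$ be the rank of $G'$. Under
$G'\times G$, the Lie algebra of $\bG$ has the standard decomposition
\begin{equation}\label{e:tits}
\fe=\fg'\oplus\fg\oplus(W'\otimes W).
\end{equation}
Here $W$ is the irreducible $G$-module whose highest weight is the highest short
root. The self-dual $G'$-module $W'$ is $\fg'\oplus F$ for $\PGL_2$, is $\fg'$
for $\PGL_3$, and is the $7$-dimensional module for $G_2$. Fix split maximal
tori and Borel subgroups $A\subset B\subset G$ and $A'\subset B'\subset G'$.
The numerical data of this section are collected in Table~\ref{t:data}, in
Bourbaki's numbering.

\subsection{A parabolic subgroup of $G'$}

Let $\beta_1$ be the highest short root of $G'$, all roots of type $A$ being
counted as short. If $m=2$, obtain $\beta_2$ by subtracting a short simple root
from $\beta_1$. The $\beta_i$ form a basis of $X^*(A')$, and the cocharacter
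$\lambda$ with all $\langle\beta_i,\lambda\rangle=1$ is dominant. It defines
parabolic subgroups $Q=LU$ of $G'$ and $\bM\bN$ of $\bG$, and gradings $\fe(i)$,
$\fg'(i)$, $W'(i)$.

The weights of $W'(1)$ are the $\beta_i$. A suitable basis of weight vectors
identifies $W'(1)$ with $F^m$, $L$ with $\GL_m$, and $K_L=K'\cap L$ with
$\GL_m(\cO)$. Then $a=\lambda(\varpi)$ is the scalar matrix $\varpi$. The
$L$-module $\fg'(1)$ is irreducible. Define $\kappa'$ by
$\delta_Q^{1/2}=|\det|^{\kappa'}$.

The group $\bN$ is abelian for $D_5$ and $E_6$, and is a Heisenberg group for
$E_7$ and $E_8$. Its commutator subgroup $Z=\exp\fe(2)$ lies in $U$, by
\eqref{e:tits}. Let $\Omega\subset\fe(-1)$ be the $\bM$-orbit of a highest weight
vector. Then $\Omega\cup\{0\}$ is a closed cone.

\subsection{A parabolic subgroup of $G$}\label{s:R}

The highest weight $\mu_1$ of $W$ is the fundamental weight attached to a short
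simple root $\alpha$. Put $\mu_2=\mu_1-\alpha$. Take a highest weight vector
$w_1$, put $w_2=X_{-\alpha}w_1$ for the Chevalley generator $X_{-\alpha}$, and
let $W_k$ be the span of $w_1,\dots,w_k$. For $k=1,2$, \emph{$W_k$ is the only
$B$-stable subspace of $W$ of dimension $k$}. Indeed, the second weight of a
$B$-stable plane differs from $\mu_1$ by a simple root. The only such weight is
$\mu_2$, and it has multiplicity one.

Let $R=MN$ be the parabolic subgroup stabilizing $W_m$. The basis $w_i$ gives a
homomorphism $j:R\to\GL_m$, trivial on $N$. The $\mu_i$ extend to a basis of the
root lattice, so $j(K\cap M)=\GL_m(\cO)$. The roots of $M$ are those orthogonal
to $\sum_{i\le m}\mu_i$. By inspection they are $\pm\alpha$, if $m=2$, together
with the system $\Phi_0$ of roots orthogonal to all of $\mu_1,\dots,\mu_m$.
Summing the roots in $N$ gives $\delta_R^{1/2}=|\det j|^{\kappa}$, with $\kappa$
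as in the table.

\begin{table}[h]
$$
\begin{array}{c||c|c|c|c}
\bG & D_5 & E_6 & E_7 & E_8\\ \hline\hline
m & 1&2&2&2\\
\dim W & 7&7&14&26\\ \hline
\text{type of }\bM & D_4&D_5&D_6&E_7\\
d=\dim\fe(1) & 8&16&32&56\\
\dim\Omega & 7&11&16&28\\
\dim\fg'(1) & 1&2&4&4\\
\kappa' & 1/2&1/2&3/2&3/2\\ \hline
\sum_{i\leq m}\mu_i & \omega_1&\omega_2&\omega_1+\omega_3&\omega_3\\
\Phi_0 & A_1&\emptyset&\emptyset&A_2\\
\dim G/R & 5&5&8&20\\
\kappa & 5/2&3/2&3/2&7/2\\ \hline
(\sigma,\tau) & (3,1)&(2,1)&(3,2)&(5,3)
\end{array}
$$
\caption{Numerical data}\label{t:data}
\end{table}

\subsection{The dual groups}

Let $\rho_0$ be half the sum of the positive roots in $\Phi_0$.

\begin{lemma}\label{l:dual}
After conjugating the pair $(r,s)$ in $\wh G$, we have
$$ r\Big(\prod_{i\le m}|\beta_i|^{z_i}\Big)=\prod_{i\le m}|\mu_i|^{z_i},
\qquad s=|\rho_0|. $$
\end{lemma}

\begin{proof}
The $\beta_i$ are coroots of the long root subgroup $\SL_{m+1}$ of $\wh G'$. By
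\eqref{e:chain}, $r$ carries this group to one generated by long root subgroups
of $\wh G$. So the $r\circ\beta_i$ are short roots of $G$, at an angle of
$60^\circ$ if $m=2$. The Weyl groups of $G_2$, $C_3$ and $F_4$ are transitive on
short roots, and on ordered pairs of short roots at this angle. We may therefore
assume that $r\circ\beta_i=\mu_i$.

The centralizer of $r(\wh A')$ is now a Levi subgroup with coroot system
$\Phi_0$. Its derived group is $\SL_2$, $1$, $1$, $\SL_3$ in the four cases, and
contains $C^\circ=\SL_2$, $1$, $1$, $\SO_3$ respectively. Hence a principal
$\SL_2$ of $C^\circ$ is principal in this Levi subgroup. Conjugating within the
Levi subgroup gives $s=|\rho_0|$ and does not change $r$ on $\wh A'$.
\end{proof}

\subsection{The minimal representation}\label{s:min}

Fix a nontrivial character $\psi$ of $F$. Using the Killing form, attach to
$x\in\fe(-1)$ the character $\psi_x(n)=\psi(\langle x,\log n\rangle)$ of $\bN$.
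These are the two facts about $\bV$ that we quote.

\medskip
\noindent\textbf{(A)} \cite[Theorems 1.1 and 6.1]{MS}. \emph{Let $\bG\neq D_4$,
and put $\nu(h)=|\det(h|\fe(1))|^{m/d}$ for $h\in\bM$. There is an exact sequence
of $\bM\bN$-modules
$$ 0\to C_c^\infty(\Omega)\to\bV_Z\to\bV_{\bN}\to0, $$
in which $n\in\bN$ and $h\in\bM$ act on $C_c^\infty(\Omega)$ by
$$ (nf)(x)=\psi_x(n)f(x),\qquad (hf)(x)=\nu(h)^{\sigma}f(h^{-1}x). $$
Moreover $\bV_{\bN}\cong(\bV(\bM)\otimes\nu^{\tau})\oplus\nu^{\sigma}$, where
$\bV(\bM)$ is a representation with trivial central character.}

\medskip
The coinvariants here are not normalized. The numbers $\sigma,\tau$ are listed
in Table~\ref{t:data}; the exponents called $s,t$ in \cite{MS} are $m\sigma$ and
$m\tau$. We have scaled $\nu$ so that $\nu(l,g)=|\det l|$ on $L\times G$.

\medskip
\noindent\textbf{(B)} \emph{Let $\bG=D_4$. Take the grading $\fe(i)$ and the
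unipotent radical $\bN$ defined by any cocharacter. If $x\in\fe(-1)$ is nonzero
and $\bV_{\bN,\psi_x}\neq0$, then $x$ is in the minimal nilpotent orbit.}

\medskip
This is the minimality of $\bV$ (\cite{Sa}, \cite[\S1]{MS}), read through the
theorem of M\oe glin and Waldspurger \cite{MW}. Varma \cite{Va} removed the
assumption $p\neq2$ from that theorem, and as in \cite{SW} we make no assumption
on $p$.

\section{The proof}

\subsection{The case $D_4$}

Choose a Borel subgroup of $\bG$, a hyperspecial subgroup $\bK$ and the
corresponding Iwahori subgroup $\bI$, all defined by the pinning that $S_3$
preserves. Intersecting with $G=G_2$ gives $B$, $K$ and an Iwahori subgroup $I$.
In this subsection $\bU$ and $U$ denote the unipotent radicals of the two Borel
subgroups.

\begin{proposition}\label{p:D4}
We have $\bV_U=\bV_{\bU}$ and $\bV^K=\bV^{\bK}$.
\end{proposition}

\begin{proof}
Recall that a vector group over $F$ acts trivially on a smooth module if the
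twisted coinvariants vanish for all its nontrivial characters. We apply this
twice.

Let $\bN\subset\bU$ be the Heisenberg radical, with center $Z\subset U$. Then
$\bN/Z=(F^2)^{\otimes3}$, and the image of $U\cap\bN$ is the space of symmetric
tensors. By (B), a nontrivial character of $\bN$ with nonzero twisted
coinvariants is given by a pure tensor $\ell_1\otimes\ell_2\otimes\ell_3$ of
nonzero linear forms. The cubic form $\ell_1\ell_2\ell_3$ is nonzero, so this
character is nontrivial on $U\cap\bN$. Hence $\bV_{U\cap\bN}=\bV_{\bN}$.

Next, $\bU/\bN=F^3$ is the product of the root groups of the three outer simple
roots $\alpha_1,\alpha_3,\alpha_4$, and $U$ maps onto the diagonal. A nontrivial
character of $\bU/U\bN$ is $\psi_x$, where
$x=c_1X_{-\alpha_1}+c_3X_{-\alpha_3}+c_4X_{-\alpha_4}$ and $c_1+c_3+c_4=0$. At
least two coefficients are nonzero, so $x$ has type $2A_1$ or $3A_1$ and is not
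minimal. By (B) again, $\bV_U=\bV_{\bU}$.

Now consider the maps
$$ \bV^{\bI}\subset\bV^I\longrightarrow\bV_U=\bV_{\bU}. $$
The composite is onto, since $\bV$ embeds in an unramified principal series
\cite[\S2]{Ca}. The arrow is injective, by the usual argument, which needs no
admissibility. Indeed, a vector in its kernel is killed by averaging over some
compact subgroup $U_0\subset U$. It is then killed by the characteristic
function of $IbI$, for any $b$ in the torus with $bU_0b^{-1}\subset I$, and this
function is invertible in the Iwahori--Hecke algebra.

It follows that $\bV^I=\bV^{\bI}$, so $\bV^K$ is fixed by the group generated by
$K$ and $\bI$. This is a parahoric subgroup of $\bK$ whose Weyl group contains
$s_{\alpha_2}$ and $s_{\alpha_1}s_{\alpha_3}s_{\alpha_4}$. It is therefore $\bK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $\bG=D_4$]
The Satake parameter of $\bV$ is $|\rho_{\bG}-\theta|$, where $\theta$, the
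highest root, is the fundamental weight of the branch node. By
Lemma~\ref{l:embed}, $\bV$ embeds in the principal series induced from
$|\theta-\rho_{\bG}|$. Restricting functions to $G$ gives a $G$-map
$\bV\to i_B^G(|\theta-\rho_G|)$. It is nonzero on $\bV^K$, which is the line
$\bV^{\bK}$ by Proposition~\ref{p:D4}.

Now $\theta$ restricts to the highest root of $G_2$, so $\rho_G-\theta$ is the
highest short root. This is a coroot of $\SL_3\subset\wh G$. Thus
$|\theta-\rho_G|$ is conjugate to $\mathrm{diag}(q,1,q^{-1})\in\SL_3$, and hence
to $s$. So $T$ acts on $\bV^K$ by $\wh T(s)$.
\end{proof}

\subsection{The other cases}

By \eqref{e:tits}, the orthogonal complement of $\fg'(1)$ in $\fe(-1)$ is
$$ X=W'(-1)\otimes W=\Hom(F^m,W). $$
Put $\Omega_0=\Omega\cap X$. This is the set of $x\in\Omega$ for which $\psi_x$
is trivial on $U$. A function in $C_c^\infty(\Omega)$ that vanishes on $\Omega_0$
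is killed by averaging over a large compact subgroup of $U$, so
$C_c^\infty(\Omega)_U=C_c^\infty(\Omega_0)$. Thus (A) gives an exact sequence of
$L\times G$-modules
\begin{equation}\label{e:seq}
0\to C_c^\infty(\Omega_0)\to r_U(\bV)\to
\bV_{\bN}\otimes|\det|^{-\kappa'}\to0 .
\end{equation}
Table~\ref{t:data} shows that $\sigma-\kappa'=\kappa$, so the action on the first
term is
\begin{equation}\label{e:action}
((l,g)f)(x)=|\det l|^{\kappa}f(g^{-1}xl).
\end{equation}

\begin{proposition}\label{p:cone}
We have $\Omega_0\cup\{0\}=G\cdot\Hom(F^m,W_m)$.
\end{proposition}

We postpone the proof, a dimension count, to Section~\ref{s:cone}.

\begin{proposition}\label{p:match}
For $T\in\He$, the operators $T$ and $h'=\cS_L(\tilde r(T))$ agree on
$C_c^\infty(\Omega_0)^{K\times K_L}$.
\end{proposition}

\begin{proof}
Regard $y\in\GL_m$ as an isomorphism $F^m\to W_m$. For
$f\in C_c^\infty(\Omega_0)$ and $g\in G$, put
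$$ \Psi_f(g)(y)=|\det y|^{\kappa}f(g^{-1}y). $$
Let $\mathcal C$ be the space of functions on $\GL_m$ that are smooth under
two-sided translation. Let $R$ act on it by left translation through $j$, and
$L$ by right translation. By \eqref{e:action} and the formula
$\delta_R^{1/2}=|\det j|^\kappa$, the map $f\mapsto\Psi_f$ is an
$(L\times G)$-map into $i_R^G(\mathcal C)$. It is injective by
Proposition~\ref{p:cone}, since isomorphisms are dense in $\Hom(F^m,W_m)$.

Let $f$ be fixed by $K\times K_L$. As $G=RK$, it is determined by the
$\GL_m(\cO)$-bi-invariant function $\phi=\Psi_f(1)$. Let $h$ be the Hecke
operator for $\GL_m$ obtained by pushing the measure $\cS_M(T)$ forward along
$j$. By \eqref{e:induced}, the operator $T$ replaces $\phi$ by $h*\phi$. The
operator $h'$ replaces $\phi$ by $\phi*h'^\vee$. Two bi-invariant functions
commute under convolution when one of them has compact support, so it suffices
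to prove that $h=h'^\vee$.

Let $\chi$ be an unramified character of the diagonal torus $A'$ of $\GL_m$. Its
pullback to $A$ under $j$ is $r(\chi)$, by Lemma~\ref{l:dual}. The roots of $M$
are those of $\GL_m$ together with $\Phi_0$. Hence pullback along $j$ embeds the
principal series of $\GL_m$ with parameter $\chi$ in the principal series of $M$
with parameter $r(\chi)|\rho_0|^{-1}=r(\chi)s^{-1}$. Therefore
$$ \wh h(\chi)=\wh T\big(r(\chi)s^{-1}\big)=\wh T\big(r(\chi^{-1})s\big)
=\wh{h'}(\chi^{-1}). $$
The second equality holds because $-1$ is in the Weyl group of $G$, and the
third is \eqref{e:rtilde}. Thus $h=h'^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $\bG\neq D_4$]
Put
$$ \xi(z)=\big(z-q^{-m(\sigma-\kappa')}\big)\big(z-q^{-m(\tau-\kappa')}\big). $$
By (A), $\xi(a)$ kills the last term of \eqref{e:seq}. By Table~\ref{t:data},
both $\sigma$ and $\tau$ exceed $\kappa'$, so both roots of $\xi$ lie between $0$
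and $1$.

Let $v\in\bV^{K\times K'}$ and $v'=Tv-\tilde r(T)v$. Then $f=\xi(a)\bar v$ lies in
$C_c^\infty(\Omega_0)^{K\times K_L}$. By \eqref{e:jacquet} and
Proposition~\ref{p:match},
$$ \xi(a)\overline{v'}=Tf-\cS_L(\tilde r(T))f=0 . $$
Since $v'$ is fixed by $K'$, Lemma~\ref{l:decay} for $H=G'$ gives $v'=0$.
\end{proof}

\begin{remark}
It matters that $Q$ lies in the smaller group. For the parabolic subgroups of
$\PGSp_6$ and $F_4$ used in \cite{SW}, the boundary has a normalized exponent
that is zero and negative, respectively, so Lemma~\ref{l:decay} does not apply.
\end{remark}

\section{The cone $\Omega_0$}\label{s:cone}

It remains to prove Proposition~\ref{p:cone}. The orbits on $\Omega_0$ were
determined in \cite{MS} by working in octonion and Jordan algebras. We give a
proof from \eqref{e:tits} and Borel's fixed point theorem.

\begin{proof}[Proof of Proposition~\ref{p:cone}]
Until the last step we extend scalars to an algebraic closure of $F$. By
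Table~\ref{t:data},
$$ e:=\dim\Omega-\dim\fg'(1)=\dim G/R+m^2 . $$
The cone $\Omega_0\cup\{0\}$ is cut out of $\Omega\cup\{0\}$ by $\dim\fg'(1)$
linear equations. So $\Omega_0$ is nonempty, and all its components have
dimension at least $e$. Write $x\in X$ as $\sum_i\epsilon_i\otimes x_i$, where the
$\epsilon_i\in W'(-1)$ form a basis with weights $-\beta_i$. Let $\Omega_0^*$ be
the open subset of $\Omega_0$ on which $x$ has rank $m$.

\smallskip
\emph{Step 1: $\Omega_0^*$ is dense in $\Omega_0$.} We may assume that $m=2$. It
suffices to show that the elements of rank one form a set of dimension less than
$e$. Since $\Omega_0$ is stable under $L$, this set has dimension at most
$1+\dim\Gamma$, where $\Gamma=\Omega\cap(\epsilon_1\otimes W)$. For $E_6$ we have
$\dim\Gamma\le\dim W=7$ and $e=9$.

For $E_7$ and $E_8$, the decomposition of $\fe(-1)$ into $A'$-weight spaces is
Freudenthal's $F\oplus J\oplus J\oplus F$, where $J$ is the cubic Jordan algebra
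of dimension $15$ or $27$. An element of either copy of $J$ lies in $\Omega$ only
if it has rank one in $J$ (see, for example, \cite[\S2]{KS}). Such elements form
the cone over $\mathrm{Gr}(2,6)$ or over the Cayley plane. Thus $\dim\Gamma$ is at
most $9$ or $17$, while $e$ is $12$ or $24$.

\smallskip
\emph{Step 2: $\Omega_0^*$ has pure dimension $e$.} We show that the linear
equations remain independent on the tangent space $[\fe(0),x]$ of $\Omega$ at any
$x\in\Omega_0^*$. Suppose that $u\in\fg'(1)$ is orthogonal to $[\fe(0),x]$. The
Killing form is invariant and is nondegenerate on $\fe(0)$, so
$$ 0=[u,x]=\sum_i u\epsilon_i\otimes x_i . $$
The $x_i$ are linearly independent, so $u$ annihilates $W'(-1)$. The annihilator
of $W'(-1)$ in $\fg'(1)$ is an $L$-submodule. It is proper, since by
$\mathfrak{sl}_2$-theory a root vector for $\beta_1$ does not kill $\epsilon_1$.
As $\fg'(1)$ is irreducible, $u=0$.

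\smallskip
\emph{Step 3: the equality over the algebraic closure.} Let $\Lambda$ be the set
of $m$-dimensional subspaces $E\subset W$ with
$\Hom(F^m,E)\subset\Omega\cup\{0\}$. It is a closed, $G$-stable subset of the
Grassmannian. The $L$-orbit of $x\in\Omega_0^*$ is dense in
$\Hom(F^m,\mathrm{im}\,x)$, so $x\mapsto\mathrm{im}\,x$ makes $\Omega_0^*$ a
$\GL_m$-bundle over $\Lambda$. By Steps 1 and 2, $\Lambda$ is nonempty and of pure
dimension $e-m^2=\dim G/R$.

Each component of $\Lambda$ is projective and $G$-stable, so it has a $B$-fixed
point. By Section~\ref{s:R} that point is $W_m$. The component therefore contains
$G\cdot W_m\cong G/R$, and equals it by dimension. So $\Lambda=G\cdot W_m$, and
$$ \Omega_0^*\subset G\cdot\Hom(F^m,W_m)\subset\Omega_0\cup\{0\}. $$
The middle set is closed because $G/R$ is complete. By Step 1, the second
inclusion is an equality.

\smallskip
\emph{Step 4: rational points.} Let $x\in\Omega_0$ be defined over $F$ and have
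rank $k$. Since $R$ is transitive on the lines in $W_m$, Step 3 shows that
$\mathrm{im}\,x$ is an $F$-point of the orbit of $W_k$. This orbit is the quotient
of $G$ by a parabolic subgroup, so $G(F)$ is transitive on its $F$-points. Hence
$g^{-1}x\in\Hom(F^m,W_m)$ for some $g\in G(F)$.
\end{proof}

\end{document}
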